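\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}
\newcommand{\im}{\mathrm{i}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\numP}{\ensuremath{\mathsf{\#P}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\ETH}{\ensuremath{\mathsf{\#ETH}}}
\newcommand{\Norm}[1]{\#\mathsf{IsingNorm}(\lambda,b,\Delta,#1)}
\newcommand{\Argp}[1]{\#\mathsf{IsingArg}(\lambda,b,\Delta,#1)}
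\newcommand{\prob}[3]{\smallskip\begin{description}
\item[\it Name]#1\item[\it Instance]#2\item[\it Output]#3\end{description}\smallskip}

\title{Optimal inapproximability of the ferromagnetic Ising model on the Lee--Yang arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how hard it is to approximate the partition function of the ferromagnetic Ising model on bounded-degree graphs when the external field lies on the arc where the Lee--Yang zeros are dense. Buys, Galanis, Patel and Regts proved $\numP$-hardness for rational parameters, and at high temperature only for a dense set of fields.

We show that at every temperature and every non-real interior point of the arc there is $c>1$ such that no algorithm running in time $c^n$ approximates the norm of the partition function within a factor $c^n$, unless the counting exponential time hypothesis fails. Both the time and the factor are optimal up to the value of $c$. At the same points, approximation within $2^{n^{1-\epsilon}}$ is $\numP$-hard on planar bipartite graphs of large girth. The parameters need not be algebraic, or even computable. Finally, the exponent $1-\epsilon$ cannot be raised: for rational edge interactions and almost every field on the arc, approximation within $2^{n^{1-o(1)}}$ is not $\NP$-hard unless satisfiability has randomised subexponential algorithms.
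\end{abstract}

\maketitle

\section{Introduction}

The Ising model on a simple graph $G=(V,E)$, with edge interaction $b$ and external field $\lambda$, has the partition function
\[Z_G(\lambda,b)=\sum_{\sigma:V\to\{\pm1\}}\lambda^{|\sigma^{-1}(+1)|}\,b^{\cut(\sigma)},\]
where $\cut(\sigma)$ counts the edges whose endpoints disagree. We treat the ferromagnetic case $b\in(0,1)$, and ask how well $Z_G(\lambda,b)$ can be approximated for a fixed complex $\lambda$ on $n$-vertex graphs of maximum degree at most $\Delta$.

The known algorithms follow the location of the zeros in $\lambda$. These lie on the unit circle by the theorem of Lee and Yang~\cite{LY}, and Liu, Sinclair and Srivastava~\cite{LSS} deduced a deterministic fully polynomial approximation scheme ($\mathsf{FPTAS}$) for $|\lambda|\neq1$. At $\lambda=1$ there is the randomised scheme ($\mathsf{FPRAS}$) of Jerrum and Sinclair~\cite{JS}. Peters and Regts~\cite{PR} showed that the closure of the zeros of all graphs of maximum degree at most $\Delta$ is an arc $\{e^{\im\theta}:\theta_b\le|\theta|\le\pi\}$, and obtained an $\mathsf{FPTAS}$ on the rest of the circle. Here $\theta_b=0$ exactly when $b\le\frac{\Delta-2}{\Delta}$.

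Our starting point is the hardness theorem of Buys, Galanis, Patel and Regts~\cite[Theorem~1]{BGPR}, which concerns rational $b$ and $\lambda\in\mathbb{Q}(\im)$. It states that approximating the norm of $Z_G(\lambda,b)$ within a factor $1.001$, or its argument within $\pi/40$, is $\numP$-hard at all non-real points of the circle if $\theta_b=0$, and at a dense set of points of the arc if $\theta_b>0$. They conjectured that in the second case, too, every non-real rational point of the arc is hard. Results of a similar kind are known for complex edge interactions~\cite{GG,GGH} and for the independence polynomial~\cite{BGGS,BBGPR}.

Even where it applies, this theorem leaves the degree of hardness open. Its reduction places a high-precision gadget on every edge, so the size of the instance grows at least quadratically, and algorithms running in time $2^{o(n)}$ are not excluded. Disjoint unions raise the factor $1.001$ to $2^{n^{1-\epsilon}}$, as noted in~\cite{BGPR}, but this says nothing about computing the free energy $\frac1n\log|Z_G|$ within a small additive constant. For antiferromagnetic systems with real parameters, hardness of that coarser problem is known from reductions from approximate maximum cut~\cite{SlySun}.

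In this paper we give a reduction of linear size that tolerates exponentially large errors. It works at every non-real interior point of the arc, with no arithmetic assumption on $b$ or $\lambda$.

\subsection{Our results}
We use the two problems of~\cite{BGPR}, allowing the factor $K$ to depend on $n$. In both, any rational answer is accepted when $Z_G(\lambda,b)=0$.

\prob{$\Norm{K}$.}{An $n$-vertex graph $G$ of maximum degree at most $\Delta$.}{A rational number within a factor $K(n)$ of $|Z_G(\lambda,b)|$.}
\prob{$\Argp{\rho}$.}{A graph $G$ of maximum degree at most $\Delta$.}{A rational number within distance $\rho$ of some argument of $Z_G(\lambda,b)$.}

The parameters are not part of the input, so the problems make sense for all real $b$ and complex $\lambda$. Hardness refers to polynomial-time Turing reductions by ordinary deterministic oracle machines.\footnote{The number and the sizes of the queries are polynomial in the length of the input. Running times may also depend polynomially on the length of the oracle's answers; we suppress this dependence.} The counting exponential time hypothesis, $\ETH$~\cite{DHMTW}, asserts that for some $a>0$ the satisfying assignments of $n$-variable $3$-CNF formulas cannot be counted in deterministic time $O(2^{an})$. Write
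\[\Ac=\Ac(\Delta,b)=\{e^{\im\theta}:\theta_b<|\theta|<\pi\}.\]
An explicit formula for $\theta_b$ is given in \eqref{eq:thetab}. The following is our main theorem.

\newcommand{\statemain}{Let $\Delta\ge3$ and $g\ge1$ be integers, let $b\in(0,1)$ be real, and let $\lambda\in\Ac$ and $\rho\in(0,\pi/2)$. There is $c>1$ such that the following hold, even for bipartite inputs of girth at least $g$.
\begin{itemize}
\item[(a)] Under $\ETH$, neither $\Norm{c^n}$ nor $\Argp{\rho}$ can be solved in time $O(c^n)$.
\item[(b)] For every $\epsilon\in(0,1)$, the problems $\Norm{2^{n^{1-\epsilon}}}$ and $\Argp{\rho}$ are $\numP$-hard on planar graphs.
\item[(c)] If $\Norm{c^n}$ can be solved in polynomial time on planar graphs, then $\mathsf{P}^{\numP}=\NP$.
\end{itemize}}
\begin{theorem}\label{thm:main}\statemain\end{theorem}

The bounds in (a) are best possible up to the value of $c$. For rational parameters, exhaustive summation takes time $2^n\poly(n)$, and a non-zero $|Z_G|$ lies between $C^{-n}$ and $C^n$ for a constant $C$. The bound $\pi/2$ is also sharp, since $Z_G(e^{\im\theta},b)$ is always a real multiple of $e^{\im n\theta/2}$. Part (b) contains the conjecture of~\cite{BGPR} at all points other than the endpoints $e^{\pm\im\theta_b}$, for which see Remark~\ref{rem:end}. The next theorem shows that $\Ac$ is the right range of fields.

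\begin{theorem}\label{thm:easy}
Let $\Delta\ge3$, let $b\in(0,1)$ be rational, and let $\lambda\in\mathbb{C}\setminus(\Ac\cup\{-1\})$. Then for every $c>1$ the problem $\Norm{c^n}$ can be solved in deterministic polynomial time.
\end{theorem}

At $\lambda=-1$ the norm problem is equivalent to approximately counting perfect matchings~\cite[Section~9]{BGPR}, for which an $\mathsf{FPRAS}$ has recently been given~\cite{OpenAI,LM}. We do not use this result.

One would like to merge parts (b) and (c) of Theorem~\ref{thm:main} into the statement that approximation within $c^n$ is $\numP$-hard throughout $\Ac$. Under a standard assumption, that statement is false.

\begin{theorem}\label{thm:barrier}
Assume that for some $\epsilon>0$ satisfiability of formulas of length $N$ has no bounded-error randomised algorithm running in time $2^{O(N^\epsilon)}$. Let $\Delta\ge3$, let $b\in(0,1)$ be rational, and let $K(n)=2^{n/s(n)}$ with $0<s(n)\le n^{o(1)}$. Then for Lebesgue almost every $\lambda$ on the unit circle, $\Norm{K}$ is not $\NP$-hard.
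\end{theorem}

The randomised exponential time hypothesis implies both this assumption and $\ETH$. Under that hypothesis, therefore, approximation within $c^n$ at a typical point of $\Ac$ needs exponential time and yet is not $\NP$-hard. Theorem~\ref{thm:barrier} makes no claim about any particular $\lambda$, and we do not know whether its conclusion holds at rational points.

\section{Proof outline}\label{sec:outline}

Put $d=\Delta-1$ and $t=\frac{1-b}{1+b}$. Let $\TT=\mathbb{R}/2\pi\mathbb{Z}$, and let $\|x\|$ be the distance from $x$ to $0$ in $\TT$. A subset of $\TT$ is \emph{$\gamma$-dense} if every point is within $\gamma$ of it. Logarithms are binary. Until the end of Section~\ref{sec:reduction} we fix $\lambda=e^{\im\theta}$ with $\theta_b<|\theta|<\pi$. Constants may depend on $\Delta,b,\theta,\rho,g$. Our algorithms contain finitely many trees and rational numbers chosen in terms of these parameters, and have no other knowledge of them.

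\subsection{Gadgets and their angles}
Let $h:\mathbb{R}\to\mathbb{R}$ be the continuous function with $h(0)=0$ and $e^{\im h(x)}=\frac{e^{\im x}+b}{be^{\im x}+1}$. It is odd and induces a diffeomorphism of $\TT$. Direct calculation gives
\begin{equation}\label{eq:h}
h'(x)=\frac{1-b^2}{1+b^2+2b\cos x},\qquad \tan\frac{h(x)}2=t\tan\frac x2,\qquad h(\pi-h(x))=\pi-x.
\end{equation}
Thus $h'$ increases from $t$ to $1/t$ on $[0,\pi]$, and $h'\le\kappa:=\frac{1-b^2}{1+b^2}<1$ on $[-1,1]$. The angle of Peters and Regts is
\begin{equation}\label{eq:thetab}
\theta_b=\max_{0\le x\le\pi}\big(x-d\,h(x)\big).
\end{equation}

It is convenient to symmetrise the partition function by setting
\[\tZ(G)=e^{-\im n\theta/2}Z_G(\lambda,b)=\sum_\sigma e^{\im\theta\sum_v\sigma_v/2}\,b^{\cut(\sigma)}.\]
Flipping all spins conjugates a summand, so $\tZ(G)$ is real. A \emph{gadget} is a connected graph $H$ of maximum degree at most $\Delta$ with a root of degree at most $d$. Let $w(H)$ be the contribution to $\tZ(H)$ of the configurations with root spin $+1$. The other configurations contribute $\overline{w(H)}$.

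\begin{lemma}\label{lem:nonzero}
Every gadget $H$ has $w(H)\ne0$.
\end{lemma}
\begin{proof}
Give each vertex $v$ its own field $\lambda_v$. The Lee--Yang theorem says that the partition function is non-zero when all $|\lambda_v|<1$. Writing it as $A+\lambda_vB$, with $A,B$ independent of $\lambda_v$, we get $|B|\le|A|$. By continuity this persists when the other fields lie in the closed unit disc.

List the vertices as $v_1,\dots,v_n$ so that $v_1$ is the root and every other vertex has an earlier neighbour. Let $Z_j$ be the contribution to $Z_H(\lambda,b)$ of the configurations giving $v_1,\dots,v_j$ the spin $-1$. For $j\ge2$, $Z_{j-1}$ is a partition function on $\{v_j,\dots,v_n\}$ with fields in the closed disc, and the field of $v_j$ has modulus at most $b$. Hence $|Z_{j-1}-Z_j|\le b|Z_j|$. As $Z_n=1$, we obtain $|w(H)|=|Z_1|\ge(1-b)^{n-1}$.
\end{proof}

Put $\mu(H)=w(H)+b\,\overline{w(H)}$, so that $|\mu(H)|=\Theta(|w(H)|)$, and define three elements of $\TT$:
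\[x(H)=2\arg w(H),\qquad m(H)=2\arg\mu(H)=h(x(H)),\qquad y(H)=\pi-m(H).\]
We call $x(H)$ the \emph{angle} of $H$; the number $e^{\im x(H)}$ is the field that $H$ implements in the sense of~\cite{BGPR}. By \eqref{eq:h},
\begin{equation}\label{eq:dual}
h(y(H))=\pi-x(H).
\end{equation}

To \emph{attach} $H$ to a vertex $v$ is to join $v$ by an edge to the root of a new copy of $H$. This multiplies the weights of the spins $+1$ and $-1$ at $v$ by $\mu(H)$ and $\overline{\mu(H)}$. For $k\le d$, let $[H_1,\dots,H_k]$ be the gadget obtained by attaching $H_1,\dots,H_k$ to a new root. Let $H\sim T$ be the graph obtained by attaching $H$ to the root of a gadget $T$. Then
\begin{align}
x([H_1,\dots,H_k])&=\theta+m(H_1)+\dots+m(H_k),\label{eq:rec}\\
\tZ(H\sim T)&=2\Real\big(\mu(H)w(T)\big)=\pm2\,|\mu(H)|\,|w(T)|\,\sin\tfrac12\|x(T)-y(H)\|.\label{eq:probe}
\end{align}
From now until Section~\ref{sec:easy}, a rooted tree always means a gadget. Our first ingredient is the following.

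\begin{theorem}\label{thm:density}
The angles of rooted trees are dense in $\TT$.
\end{theorem}

In~\cite{BGPR} this is proved for the parameters covered by their hardness theorem, and one step there uses approximate arithmetic progressions with three terms. We observe that \eqref{eq:rec} doubles the length of any approximate progression of small diameter. The expanding map $x\mapsto\theta+d\,h(x)$ then spreads a long progression over the whole circle.

\subsection{Measuring with a coarse oracle}
By \eqref{eq:probe}, the partition function of $H\sim T$ is unusually small when $x(T)$ is close to $y(H)$. Locating such a zero with an approximation oracle is the method of~\cite{GJ,GG,BGGS,BGPR}. We use it only to find $y(H)$ within a constant. If the oracle errs by a factor $K$, this can be done by trying $K^{O(1)}$ trees of size $O(\log K)$.

Repeated coarse measurements produce a tree with $O(L)$ vertices that stores $L$ bits of $x(H)$, although we do not yet know these bits. We read them by doubling the stored angle again and again, as in Kitaev's phase estimation~\cite{Kitaev}. None of this needs precise values of $\theta$ and $b$. On the contrary, the procedure finds these values for us.

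\subsection{The reduction}
For an integer $K\ge2$, a \emph{$K$-oracle} is either an oracle for $\Argp{\rho}$ or an oracle for the norm problem with factor $K$. It needs to be correct only on the graphs that we query, and $K$ may be exponentially large. The next definition records the three resources that we must control.

\begin{definition}
Consider a procedure that takes an $n$-vertex graph and integers $L\ge1$, $K\ge2$, and calls a $K$-oracle. It is \emph{economical} if
\begin{itemize}
\item[(i)] it runs in time $\poly(n,L,K)$;
\item[(ii)] every query has $O(n+L+\log K)$ vertices, and every $2$-connected subgraph of a query is a subgraph of the input;
\item[(iii)] it has a nondeterministic version that satisfies (ii) and runs in time $\poly(n,L,\log K)$, in which some computation path gives an output and every output is correct.
\end{itemize}
\end{definition}

By (ii), the queries inherit planarity, bipartiteness and a lower bound on the girth from the input.

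\begin{theorem}\label{thm:eval}
There is an economical procedure that, given a graph $G$ of maximum degree at most $\Delta$, computes $\theta$, $b$ and $Z_G(\lambda,b)$ with additive error at most $2^{-L}$.
\end{theorem}

Theorem~\ref{thm:main} follows by combining this with Curticapean's block interpolation~\cite{Curt}, which lets us simulate other fields by trees of constant size.

\subsection{Outline}
Section~\ref{sec:density} proves Theorem~\ref{thm:density}, and Section~\ref{sec:measure} shows how to measure angles. Theorems~\ref{thm:eval} and~\ref{thm:main} are proved in Section~\ref{sec:reduction}. Sections~\ref{sec:easy} and~\ref{sec:barrier} prove Theorems~\ref{thm:easy} and~\ref{thm:barrier}, and do not depend on Sections~\ref{sec:density}--\ref{sec:reduction}.

\section{Density of angles: proof of Theorem~\ref{thm:density}}\label{sec:density}

Let $X\subseteq\TT$ be the closure of the set of angles of rooted trees, and let $f(x)=\theta+d\,h(x)$. Since $d\ge2$, equation \eqref{eq:rec} gives
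\begin{equation}\label{eq:X}
\theta\in X,\qquad\theta+h(X)\subseteq X,\qquad\theta+h(X)+h(X)\subseteq X,\qquad f(X)\subseteq X.
\end{equation}

\begin{lemma}\label{lem:ap}
For every $k$ there are arbitrarily short arcs $I$ such that every subarc of $I$ of length $|I|/k$ meets $X$.
\end{lemma}
\begin{proof}
First we show that $X$ is infinite. Suppose not, and let $M=h(X)$. Then $|M|=|X|$, so \eqref{eq:X} gives $X=\theta+M$ and $M+M\subseteq M$. Thus $M$ is a finite subgroup of $\TT$. It contains $h(\theta)\notin\{0,\pi\}$, so $|M|\ge3$. The map $h$ sends $\theta+M$ onto $M$ and preserves cyclic order, so it agrees with a rotation on $\theta+M$. M\"obius maps that agree at three points are equal, so $h$ is a rotation. This contradicts \eqref{eq:h}.

We claim that for every power of two $k$ there are sequences $a_n\in\TT$ and $r_n\to0^+$ such that $a_n+jr_n$ is at distance $o(r_n)$ from $X$ for $j=0,\dots,k$. For $k=1$ this holds because $X$ is infinite. If it holds for $k$, then by \eqref{eq:X} and Taylor's theorem, $X$ contains points
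\[\theta+2h(a_n)+(j+j')\,h'(a_n)r_n+o(r_n)\qquad(0\le j,j'\le k).\]
As $t\le h'\le1/t$, the claim holds for $2k$. The lemma follows from the claim.
\end{proof}

The next fact is known from~\cite{PR}; we include a short proof.

\begin{lemma}\label{lem:expand}
The map $f$ is smoothly conjugate to a smooth map of $\TT$ with derivative greater than $1$ everywhere.
\end{lemma}
\begin{proof}
The map $f$ describes the action on the unit circle of the Blaschke product $F(z)=\lambda\big(\frac{z+b}{bz+1}\big)^d$. Suppose that $x\in[-\pi,\pi]$ has $f'(x)\le1$. Then $u-d\,h(u)$ is increasing on $[0,|x|]$, so $|x-d\,h(x)|\le\theta_b<|\theta|$, and $x$ is not fixed by $f$. By the Denjoy--Wolff theorem, a holomorphic self-map of the open disc with no fixed point has a boundary fixed point with derivative at most $1$. Hence $F$ has a fixed point in the open disc. Conjugating by a disc automorphism moves it to $0$ and turns $F$ into $e^{\im\phi}z\prod_{j=1}^{d-1}\frac{z-a_j}{1-\overline{a_j}z}$ with $|a_j|<1$. On the circle, this map has derivative $1+\sum_j\frac{1-|a_j|^2}{|z-a_j|^2}>1$.
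\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The conclusion of Lemma~\ref{lem:ap} is preserved by diffeomorphisms, so by Lemma~\ref{lem:expand} we may assume that $\min f'>1$. Lift $f$ and $X$ to $\mathbb{R}$. Take a short interval $I$ as in Lemma~\ref{lem:ap}, and let $j$ be least with $|f^j(I)|\ge2\pi$. The lengths of $I,f(I),\dots,f^j(I)$ grow at least geometrically, and the last is at most $2\pi\max f'$, so their sum is $O(1)$. Since $\log f'$ is Lipschitz, the chain rule shows that $(f^j)'$ varies on $I$ by a factor $O(1)$, independently of $k$. As $f^j(X)\subseteq X$, every subinterval of $f^j(I)$ that misses $X$ has length $O(1/k)$. Letting $k\to\infty$ gives $X=\TT$.
\end{proof}

\section{Implementing and measuring angles}\label{sec:measure}

\subsection{Caterpillars}
For a rooted tree $S$ let $\alpha(S)=\theta+m(S)$. These values are dense by Theorem~\ref{thm:density}. Define rooted trees recursively by
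\[\langle S_k\rangle=[S_k],\qquad\langle S_j,\dots,S_k\rangle=\big[S_j,\langle S_{j+1},\dots,S_k\rangle\big].\]
By \eqref{eq:rec}, their angles $x_j=x(\langle S_j,\dots,S_k\rangle)$ satisfy $x_k=\alpha(S_k)$ and $x_j=\alpha(S_j)+h(x_{j+1})$. The next two lemmas are a form of the covering argument with contracting maps from~\cite{BGGS,BGPR}.

\begin{lemma}\label{lem:shadow}
Let $y_0,\dots,y_k\in\TT$ satisfy $\|y_j-\alpha(S_j)\|\le t/2$ for $j\le k$ and $y_j=\alpha(S_j)+h(y_{j+1})$ for $j<k$. Then $\|x(\langle S_0,\dots,S_k\rangle)-y_0\|\le\kappa^k$.
\end{lemma}
\begin{proof}
For $j\ge1$ we have $\|h(y_j)\|\le t/2$, so $\|y_j\|\le1/2$. We show by downward induction that $\|x_j-y_j\|\le\kappa^{k-j}/2$. This holds for $j=k$. If it holds for some $j\ge1$, then $x_j$ and $y_j$ lie in $[-1,1]$, where $h'\le\kappa$, so it holds for $j-1$.
\end{proof}

\begin{lemma}\label{lem:net}
For each $\gamma\in(0,1]$ there are finite sets $\Sc_0\subseteq\Sc$ of rooted trees with the following property. For every $k$, the trees $T=\langle S_0,\dots,S_k\rangle$ with $S_0\in\Sc$ and $S_1,\dots,S_k\in\Sc_0$ have a $\kappa^k$-dense set of angles, and each satisfies $\|x(T)-\alpha(S_0)\|\le\gamma$.
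\end{lemma}
\begin{proof}
Put $r=(1-\kappa)\gamma$. Choose $\Sc$ so that $\alpha(\Sc)$ is $(tr/2)$-dense, and let $\Sc_0=\{S\in\Sc:\|\alpha(S)\|\le r\}$. Downward induction gives $\|x_j\|\le r+\kappa\gamma=\gamma$ for $j\ge1$, which proves the last assertion. Given $y_0\in\TT$, successively choose $S_j\in\Sc$ with $\|y_j-\alpha(S_j)\|\le tr/2$ and put $y_{j+1}=h^{-1}(y_j-\alpha(S_j))$. For $j\ge1$ we have $\|y_j\|\le r/2$, so $S_j\in\Sc_0$. Now apply Lemma~\ref{lem:shadow}.
\end{proof}

\subsection{Coarse measurement}
All our oracle calls are made through the following lemma.

\begin{lemma}\label{lem:coarse}
For each constant $\gamma\in(0,1]$ there is an economical procedure that, given a gadget $H$, finds $y(H)$ within $\gamma$.
\end{lemma}
\begin{proof}
\emph{The norm oracle.} Fix rooted trees $A_1,A_2,A_3$ with distinct angles. For any gadget $H'$, at least two of the numbers $\|x(A_i)-y(H')\|$ are $\Omega(1)$. By \eqref{eq:probe}, the answers to the corresponding queries $H'\sim A_i$ are within a factor $O(K)$ of $|w(H')|$. So is the median $\hat w(H')$ of all three answers, whatever the third may be.

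For a rooted tree $T$, let $q(T)$ be the answer for $H\sim T$ divided by $\hat w(H)\hat w(T)$. By \eqref{eq:probe} there is a known $M=O(K^3)$ such that $q(T)$ is within a factor $M$ of $\|x(T)-y(H)\|$ whenever this distance is non-zero. Say that $T$ \emph{passes} if $q(T)\le\gamma/(2M)$. A passing tree has $\|x(T)-y(H)\|\le\gamma/2$. Conversely, $T$ passes whenever $0<\|x(T)-y(H)\|\le\gamma/(2M^2)$.

Apply Lemma~\ref{lem:net} with $\gamma/4$, and take $k=O(\log K)$ with $\kappa^k\le\gamma/(6M^2)$. This gives a list of $K^{O(1)}$ trees with $O(\log K)$ vertices. One of them has an angle within $\kappa^k$ of $y(H)+2\kappa^k$, and it passes. We search the list for a passing tree $\langle S_0,\dots,S_k\rangle$ and output a stored number within $\gamma/4$ of $\alpha(S_0)$. The nondeterministic version guesses a tree in the list and checks that it passes.

\emph{The argument oracle.} We first explain how to get the sign of a non-zero $\tZ(G')$, where $G'$ has $n'$ vertices. The edgeless graph on $j$ vertices has partition function $(1+\lambda)^j$, with argument $j\theta/2$. The answer for it therefore has a representative $\psi_j$ modulo $2\pi$ with $|\psi_j-j\theta/2|\le\rho$. Put $\psi_0=0$. Since $|\psi_{j+1}-\psi_j-\theta/2|\le2\rho<\pi$, a stored approximation of $\theta$ identifies $\psi_1,\psi_2,\dots$ in turn. Fix an integer $M$ with $\rho+\rho/M<\pi/2$. Then $\psi_{Mn'}/M$ is within $\rho/M$ of $n'\theta/2$. If $A$ is the answer for $G'$, the number $\cos(A-\psi_{Mn'}/M)$ is bounded away from zero and has the sign of $\tZ(G')$.

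By Theorem~\ref{thm:density} we can fix rooted trees $T_1,\dots,T_r$ and signs $\varepsilon_j$ such that $\varepsilon_jw(T_j)$ has argument $\phi_j$, where $\phi_1<\dots<\phi_r<\phi_{r+1}:=\phi_1+\pi$ and consecutive terms differ by at most $\gamma/4$. By \eqref{eq:probe}, $\varepsilon_j\tZ(H\sim T_j)$ is a positive multiple of $\cos(\arg\mu(H)+\phi_j)$. Compute its sign $s_j\in\{\pm1\}$, which is arbitrary if the cosine vanishes, and put $s_{r+1}=-s_1$. There is $j$ with $s_j\ne s_{j+1}$. Then $\cos(\arg\mu(H)+\phi)=0$ for some $\phi\in[\phi_j,\phi_{j+1}]$, that is, $y(H)=2\phi$. We output a stored number within $\gamma/2$ of $2\phi_j$.
\end{proof}

\subsection{Precise measurement}
The procedures below call Lemma~\ref{lem:coarse} polynomially often. The calls are on gadgets with $O(n+L)$ vertices that are trees, or arise from subgraphs of the input by attaching trees. Hence these procedures are economical.

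\begin{lemma}\label{lem:mirror}
There is an economical procedure that, given a gadget $H$, constructs a rooted tree $H^*$ with $O(L)$ vertices and $\|m(H^*)+x(H)-\pi\|\le2^{-L}$.
\end{lemma}
\begin{proof}
Fix a finite set $\Sc$ of rooted trees with $\alpha(\Sc)$ being $(t/10)$-dense, and store these values within $t/10$. Let $H_0=H$. Given $H_j$, measure $y_j=y(H_j)$ within $t/10$ and choose $S_j\in\Sc$ whose stored value is nearest to the result. Then $\|y_j-\alpha(S_j)\|\le t/2$. Let $H_{j+1}=[S_j,H_j]$. By \eqref{eq:dual} and \eqref{eq:rec},
\[h(y_{j+1})=\pi-\alpha(S_j)-m(H_j)=y_j-\alpha(S_j).\]
Take $k=O(L)$ with $\kappa^k\le t2^{-L}$ and put $H^*=\langle S_0,\dots,S_k\rangle$. Lemma~\ref{lem:shadow} gives $\|x(H^*)-y(H)\|\le t2^{-L}$. Apply $h$ and use \eqref{eq:dual}.
\end{proof}

The size of $H^*$ does not depend on that of $H$. This lets us double an angle many times without doubling the size of the gadget.

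\begin{lemma}\label{lem:fine}
There is an economical procedure that, given a gadget $H$, finds $x(H)$, $\theta$ and $b$ within $2^{-L}$.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:mirror} with error $\eta=2^{-L-4}$ to construct
\[T_0=H^*,\qquad U_j=[T_j,T_j]^*,\qquad T_{j+1}=[U_j]^*\qquad(0\le j<L).\]
Up to errors of at most $\eta$, we have $m(U_j)=\pi-\theta-2m(T_j)$ and $m(T_{j+1})=\pi-\theta-m(U_j)$. Hence $\|m(T_{j+1})-2m(T_j)\|\le2\eta$. With $\varphi=\pi-x(H)$, induction gives $\|m(T_j)-2^j\varphi\|\le(3\cdot2^j-2)\eta<1/4$. Measuring $y(T_j)=\pi-m(T_j)$ within $1/4$, we learn $2^j\varphi$ modulo $2\pi$ within $1/2$, for $j=0,\dots,L$.

Suppose that we know a real representative of $\varphi$ within $2^{-j-1}$, as we do for $j=0$. Then we know the real number $2^{j+1}\varphi$ within $1$. Since $1+1/2<\pi$, this identifies the correct representative of the next measurement, and we obtain $\varphi$ within $2^{-j-2}$. After $L$ steps we know $x(H)$ as required.

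A single vertex has angle $\theta$, and a single edge has angle $\theta+h(\theta)$. We measure both to $L+O(1)$ bits. As $0<|\theta|<\pi$, the second identity in \eqref{eq:h} then gives $t$, and hence $b$.
\end{proof}

\section{Reduction}\label{sec:reduction}

\subsection{From angles to partition functions}
We shall cut the cycles of $G$ one edge at a time. The following lemma recovers the effect of a cut from six angles.

\begin{lemma}\label{lem:bilinear}
Let $a_1,a_2,a_3\in\mathbb{R}^2$ be pairwise linearly independent, and let $p_i,q_i\in\mathbb{R}^2$ be unit vectors. The bilinear forms $W$ with $W(a_i,p_i)=W(q_i,a_i)=0$ for $i=1,2,3$ form a space of dimension at most one.
\end{lemma}
\begin{proof}
Let $W\ne0$ and $W'$ be solutions. If $W$ is non-degenerate, write $W'(a,p)=W(Sa,p)$ with $S$ linear. Each $a_i$ is then an eigenvector of $S$, so $S$ is a scalar.

Otherwise $W(a,p)=\phi(a)\psi(p)$ for non-zero linear forms $\phi,\psi$. At least two indices have $\phi(a_i)\ne0$, and for them $p_i$ spans $\ker\psi$. Hence $W'(\cdot,p)=0$ for $p\in\ker\psi$. In the same way $W'(q,\cdot)=0$ for $q\in\ker\phi$. So $W'$ is a multiple of $W$.
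\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eval}]
The partition function is multiplicative over components and $|Z_G|\le2^n$, so we may assume that $G$ is connected. All measurements below use Lemma~\ref{lem:fine} with error $\eta=2^{-L-Cn}$, where $C$ is a large constant. We start by measuring $\theta$ and $b$. Fix rooted trees $A_1,A_2,A_3$ with distinct angles. The numbers $a_i=\mu(A_i)$ are pairwise independent in $\mathbb{C}=\mathbb{R}^2$, and we know them within $O(\eta)$.

Let $G'$ be the current graph, initially $G$, and let $e=uv$ be an edge on a cycle of $G'$. For $a,p\in\mathbb{C}$, let $W(a,p)$ be the sum defining $\tZ(G'-e)$ with the weights of the spins $+1,-1$ multiplied by $a,\overline a$ at $u$ and by $p,\overline p$ at $v$. This is a real bilinear form. The edge $e$ has weight $\frac{1+b}2+\frac{1-b}2\sigma_u\sigma_v$, so
\begin{equation}\label{eq:cut}
\tZ(G')=\tfrac{1+b}2\,W(1,1)-\tfrac{1-b}2\,W(\im,\im),\qquad\tZ(G_{ij})=W(a_i,a_j),
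\end{equation}
where $G_{ij}$ arises from $G'-e$ by attaching $A_i$ to $u$ and $A_j$ to $v$.

Let $H_i$ be $G'-e$ with $A_i$ attached to $u$, rooted at $v$. This is a gadget, and $W(a_i,p)=2\Real(w(H_i)p)$. Thus $W\ne0$ by Lemma~\ref{lem:nonzero}. Measuring $x(H_i)$ gives, within $O(\eta)$, a unit vector $p_i=\pm\im e^{-\im x(H_i)/2}$ with $W(a_i,p_i)=0$. Exchanging $u$ and $v$ gives unit vectors $q_i$ with $W(q_i,a_i)=0$.

These six equations for $W$ form a $6\times4$ matrix with bounded entries, which we know within $O(\eta)$. By Lemma~\ref{lem:bilinear}, its rank is at least three for every choice of unit vectors. By compactness, it always has a $3\times3$ minor of absolute value $\Omega(1)$. Take the three rows of the largest computed minor. Their four signed $3\times3$ minors are the coordinates of a multiple $W'$ of $W$ with norm $\Theta(1)$, and we know them within $O(\eta)$. Choose $i,j$ maximising the computed value of $|W'(a_i,a_j)|$, so that $|W'(a_i,a_j)|=\Omega(1)$. By \eqref{eq:cut}, the ratio $\tZ(G')/\tZ(G_{ij})$ is well defined, is $O(1)$, and can be computed within $O(\eta)$.

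Continue with $G_{ij}$, which is connected and has one independent cycle fewer than $G'$. After $O(n)$ steps we reach a tree with $O(n)$ vertices. Its value of $\tZ$ has size $2^{O(n)}$ and is $2^{O(n)}$-Lipschitz in $(\theta,b)$, so dynamic programming gives it within $2^{O(n)}\eta$. Multiplying by the ratios and by $e^{\im n\theta/2}$ gives $Z_G(\lambda,b)$ within $2^{O(n)}\eta$, which is at most $2^{-L}$ for large $C$.
\end{proof}

\subsection{From partition functions to counting}
Let $\Phi$ be a $3$-CNF formula with $N\ge2$ clauses in which every variable occurs, and let $\#\Phi$ be its number of satisfying assignments. Call $\Phi$ \emph{planar} if its variable--clause incidence graph is planar. Put $\beta=b/(1+b^2)$.

\begin{lemma}\label{lem:encode}
From $\Phi$ one can construct in polynomial time a bipartite graph $G$ with $O(N)$ vertices, maximum degree at most $3$ and girth at least $g$, which is planar if $\Phi$ is. Some vertices of degree at most $2$ are marked with a field from $\{1,-1,-b^2,1/(\lambda\beta)\}$, and the others have field $\lambda$. The partition function with these fields is $(1-b^2)^{4gr}(1-b^4)^r\,\#\Phi$, for a known integer $r=O(N)$.
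\end{lemma}
\begin{proof}
First we build a graph $F$ with signs $s_v=\pm1$. It has a positive vertex for each variable. For each negated occurrence of a variable $v$, add a positive vertex $v'$ and a negative vertex, forming a triangle with $v$. For each clause, add a negative vertex adjacent to the vertices $v$ or $v'$ that represent its literals. Then $F$ has $r=O(N)$ edges, and it is planar if $\Phi$ is. We claim that
\begin{equation}\label{eq:signed}
\#\Phi=\sum_{I\text{ independent in }F}\ \prod_{v\in I}s_v.
\end{equation}
Indeed, the negative vertices are pairwise non-adjacent. For a fixed independent set of positive vertices, the sum over the negative ones is therefore $1$ if each of them has a neighbour in the set, and $0$ otherwise. The surviving sets contain exactly one vertex of each pair $v,v'$ and a literal of each clause.

Summing out a vertex of degree two with field $z$ gives the weights $z+b^2$, $b(z+1)$ and $b^2z+1$ when two, one and none of its neighbours have spin $+1$. These weights are
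\[(1-b^2)\cdot(-1,0,1)\quad\text{for }z=-1,\qquad\qquad(1-b^4)\cdot(0,\beta,1)\quad\text{for }z=-b^2.\]
So the field $-1$ forces equal spins, as already used in~\cite[Section~9]{BGPR}, and the field $-b^2$ forbids two spins $+1$.

Replace a vertex $v$ of degree $k$ in $F$ by copies $v_0,\dots,v_{2gk}$, joining consecutive copies through a new vertex marked $-1$. The copies $v_{2gj}$ with $1\le j\le k$ are unmarked \emph{ports}, one for each edge at $v$, taken in cyclic order in the planar case. Mark $v_0$ with $s_v$, mark each $v_{2gj-1}$ with $1/(\lambda\beta)$, and mark the remaining copies with $1$. For each edge of $F$, join its two ports through a new vertex marked $-b^2$.

The copies form one side of a bipartition of the resulting graph $G$. Every cycle passes between two ports of the same vertex, so it has length at least $4g$. In a configuration of non-zero weight all copies of $v$ agree. Their path then contributes $(1-b^2)^{2gk}$, times $s_v\beta^{-k}$ if their spin is $+1$. The factor $\beta^{-k}$ cancels the factors $\beta$ from the $k$ edges at $v$. The lemma now follows from \eqref{eq:signed}.
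\end{proof}

\begin{lemma}\label{lem:count}
Given $\Phi$, an integer $2\le k\le N$ and a $K$-oracle, one can compute $\#\Phi$ in time $(k+1)^{O(N/k)}\poly(N,K)$. The queries have $O(N\log k+\log K)$ vertices, are bipartite of girth at least $g$, and are planar if $\Phi$ is. The same holds nondeterministically with $\log K$ in place of $K$ in the time bound. The implied constants do not depend on $k$.
\end{lemma}
\begin{proof}
Take $G$ from Lemma~\ref{lem:encode}. Split its marked vertices into $s=O(N/k)$ blocks of size at most $k$, each carrying a single mark. Let $P(z_1,\dots,z_s)$ be the partition function with field $z_i$ on block $i$. It has degree at most $k$ in each variable. It suffices to find $P$ within $2^{-CN}$ at the point $z^*$ given by the marks, for a suitable constant $C$, since $\#\Phi$ is an integer.

Theorem~\ref{thm:eval} gives $\theta$ and $b$ to $O(N\log k)$ bits. Using them and Lemma~\ref{lem:net}, we find rooted trees $T_0,\dots,T_k$ with $O(\log k)$ vertices and $\|x(T_j)-\frac{2\pi j}{k+1}\|\le\frac1{k+1}$. Attaching $T_j$ to a vertex of field $\lambda$ changes its field to $\zeta_j=e^{\im\alpha(T_j)}$. It also multiplies the partition function by $e^{\im|V(T_j)|\theta/2}\,\overline{\mu(T_j)}$, whose modulus lies between $k^{-O(1)}$ and $k^{O(1)}$ by the proof of Lemma~\ref{lem:nonzero}. Since $h'\ge t$, the points $\zeta_j$ are at mutual distance $\Omega(1/k)$. So their Lagrange basis polynomials $\ell_j$ have modulus $k^{O(k)}$ at the marks, and in
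\[P(z^*)=\sum_{j_1,\dots,j_s=0}^kP(\zeta_{j_1},\dots,\zeta_{j_s})\prod_{i=1}^s\ell_{j_i}(z_i^*)\]
the coefficients have total modulus $2^{O(N\log k)}$. Hence $O(N\log k)$ bits of precision suffice for all quantities involved. Up to the factors above, each of the $(k+1)^s$ values of $P$ on the right equals $Z_{G'}(\lambda,b)$, where $G'$ arises from $G$ by attaching $T_{j_i}$ to every vertex of block $i$. This graph has maximum degree at most $\Delta$ and $O(N\log k)$ vertices. Apply Theorem~\ref{thm:eval} to it with $L=O(N\log k)$.
\end{proof}

\subsection{Proof of our main theorem}
We use two known results. Under $\ETH$ there is $a>0$ such that $\#\Phi$ cannot be computed in time $O(2^{aN})$, where $N$ is the number of \emph{clauses}~\cite{DHMTW}. Also, computing $\#\Phi$ for planar $\Phi$ is $\numP$-hard~\cite{HMRS}.

\begin{thmmain}\statemain\end{thmmain}
\begin{proof}
(a) Let $\epsilon>0$ be small. In Lemma~\ref{lem:count} take $K=2^{\lceil\epsilon N\rceil}$, and take a constant $k$ so large that the factor $(k+1)^{O(N/k)}$ is at most $2^{\epsilon N}$. The queries have at most $C_\epsilon N$ vertices for some constant $C_\epsilon$. Let $c\le2^{\epsilon/C_\epsilon}$. On these queries, an algorithm as in (a) is a $K$-oracle and takes time $O(2^{\epsilon N})$. We thus compute $\#\Phi$ in time $O(2^{C\epsilon N})$ with $C$ independent of $\epsilon$. For $\epsilon<a/C$ this contradicts $\ETH$.

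(b) With $k=N$ and $K=2$, Lemma~\ref{lem:count} is a polynomial-time reduction from planar $\#\Phi$. An oracle with factor $2^{n^{1-\epsilon}}$ yields a $2$-oracle: query $r=\lceil(2n)^{1/\epsilon}\rceil$ disjoint copies of the graph and approximate the $r$th root of the answer.

(c) Use the nondeterministic version of Lemma~\ref{lem:count} with $k=N$ and $\log K=\lceil N\log N\rceil$. It runs in polynomial time, and its queries have at most $C\log K$ vertices for a constant $C$. If $c\le2^{1/C}$, an algorithm as in (c) is a $K$-oracle on them. So a nondeterministic polynomial-time machine outputs $\#\Phi$ on some path, and never outputs a wrong value. Substituting it for the oracle of a $\mathsf{P}^{\numP}$ computation gives $\mathsf{P}^{\numP}=\NP$.
\end{proof}

\begin{remark}
The crossover construction in~\cite{HMRS} makes a formula planar using $O(N^2)$ clauses and preserves $\#\Phi$. So the proof of (b) also shows that, under $\ETH$, approximation within a factor $2$ on planar graphs needs time $2^{\Omega(\sqrt{n/\log n})}$. This falls slightly short of the upper bound $2^{O(\sqrt n)}$ given by planar separators.
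\end{remark}

\section{Fields outside the arc: proof of Theorem~\ref{thm:easy}}\label{sec:easy}

Only the endpoints of the arc need care. We handle them with the invariant cone of Peters and Regts~\cite{PR}.

\begin{lemma}\label{lem:lip}
Suppose that $\theta_b>0$, and let $G$ have $n$ vertices and maximum degree at most $\Delta$. On $[-\theta_b,\theta_b]$, the function $\vartheta\mapsto\log|Z_G(e^{\im\vartheta},b)|$ is finite and $O(n)$-Lipschitz.
\end{lemma}
\begin{proof}
Let $x^*\in(0,\pi)$ attain the maximum in \eqref{eq:thetab}, so $h'(x^*)=1/d$. Differentiating the last identity in \eqref{eq:h} gives $h'(\pi-h(x^*))=d>h'(x^*)$. Hence $x^*+h(x^*)<\pi$.

Allow the fields $r_ve^{\im\vartheta}$ with arbitrary $r_v>0$, and let $Z_v^\pm$ be the contribution of the configurations with spin $\pm1$ at $v$. We claim that both are non-zero, and that $R_v=Z_v^+/Z_v^-$ satisfies $|\arg R_v|\le\theta_b+\deg(v)h(x^*)$. This bound is at most $x^*$ if $\deg(v)\le d$. It is always at most $x^*+h(x^*)<\pi$, so the claim implies that the partition function is non-zero.

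We use induction on $n$. The number $Z_v^-$ is the partition function of $G-v$ with extra weights $(b,1)$ on the spins $(+1,-1)$ of each neighbour of $v$, so it is non-zero. Changing these weights to $(1,b)$, one neighbour at a time, turns it into $Z_v^+/(r_ve^{\im\vartheta})$. Each change multiplies the sum by $\frac{R+b}{bR+1}$, where $R=re^{\im x}$ is the ratio at that neighbour in $G-v$ with positively rescaled fields. By induction $|x|\le x^*$. The multiplier has the same argument as
\[(R+b)(b\overline R+1)/r=b(r+1/r)+(1+b^2)\cos x+\im(1-b^2)\sin x.\]
The absolute value of this argument is largest at $r=1$, where it is $h(|x|)\le h(x^*)$. This proves the claim. The logarithmic derivative of $Z_G(e^{\im\vartheta},b)$ is $\im\sum_vR_v/(1+R_v)$, which is $O(n)$ by the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
By the $\mathsf{FPTAS}$ of~\cite{LSS}, it suffices to find for each $\epsilon>0$ a point $z\in\mathbb{Q}(\im)$ with $|z|\ne1$ such that $|Z_G(z,b)|$ is within a factor $2^{\epsilon n}$ of $|Z_G(\lambda,b)|$ for all $G$. The polynomial $Z_G(\cdot,b)$ is monic of degree $n$, with all its zeros in $\overline{\Ac}$. So if $\lambda\notin\overline{\Ac}$, any such $z$ close enough to $\lambda$ will do. If $\lambda=e^{\pm\im\theta_b}$ with $\theta_b>0$, Lemma~\ref{lem:lip} lets us first move $\lambda$ slightly towards $1$. The remaining case is $\lambda=1$, where $z^nZ_G(1,b)\le Z_G(z,b)\le Z_G(1,b)$ for $0<z<1$.
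\end{proof}

\section{The limit of $\NP$-hardness: proof of Theorem~\ref{thm:barrier}}\label{sec:barrier}

In this section $b$ is rational and all input graphs have maximum degree at most $\Delta$. There are only countably many reductions, so hardness on a non-null set of fields forces a single reduction to work on such a set. We shall answer its queries by evaluating the partition function just outside the circle. We need to show that this is affordable, and that the answers are valid for some field in the set.

\subsection{Evaluation close to the circle}

\begin{lemma}\label{lem:near}
There is a randomised algorithm with the following guarantee. Its input is an $n$-vertex graph $G$, a rational $\delta\in(0,1/2)$ and $z\in\mathbb{Q}(\im)$ with $1+\delta\le|z|\le2$, where $\delta$ and $z$ have $O(\log(1/\delta))$ bits. With probability at least $1-\delta$, it returns $Z_G(z,b)$ with relative error at most $\delta$. It runs in time $2^{O(\log^3(n/\delta))}$.
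\end{lemma}
\begin{proof}
\emph{Step 1: passing to matchings.} We use a decoration in the style of Fisher~\cite{Fisher} and Heilmann and Lieb~\cite{HL}. Replace each vertex $v$ of degree $k$ by a path $v_0,\dots,v_k$ whose edges have interaction $0$, and let $v_j$ take over the $j$th edge at $v$. Put $\nu=1+\delta/(20\Delta)$. Multiply the weight of every edge, with end spins $\sigma,\sigma'$, by $\nu^{(\sigma+\sigma')/2}$. Give $v_0$ the field $z_v=z\nu^{-3k}$ and the other copies the field $1$. This changes the partition function by a known factor, and $|z_v|\ge1+\delta/2$.

For an edge with interaction $b'\in\{0,b\}$, put $Q=\nu+1/\nu-2b'$. The edge and field weights are
\begin{align*}
\nu^{(\sigma+\sigma')/2}(b')^{\mathbf{1}[\sigma\ne\sigma']}&=\tfrac Q4\big((\xi+\sigma)(\xi+\sigma')+\omega\big),&\xi&=\tfrac{\nu-1/\nu}Q,\quad\omega=\tfrac{4(1-b'^2)}{Q^2},\\
z_v^{\mathbf{1}[\sigma=1]}&=\tfrac{z_v-1}2(\xi+\sigma),&\xi&=\tfrac{z_v+1}{z_v-1}.
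\end{align*}
Each spin occurs in at most three linear factors $\xi+\sigma$. Form a graph $\Gamma$ with a vertex of weight $\xi$ for each such factor. Join factors of the same spin by edges of weight $1$, and join the two factors of an edge by an edge of weight $\omega$. Let $M(\Gamma)$ be the sum, over all matchings, of the product of the weights of the matching edges and of the unmatched vertices. For at most three factors, the average of $\prod_j(\xi_j+\sigma)$ over $\sigma=\pm1$ is the value of $M$ on their clique. Expanding the product over the edges therefore shows that $Z_G(z,b)$ is a known multiple of $M(\Gamma)$.

The graph $\Gamma$ has maximum degree at most $3$. With $\eta=\delta/(Cn)$ for a large constant $C$, we have $\Real\xi\ge\eta$, $|\xi|\le1/\eta$, $0<\omega\le1/\eta$ and $|V(\Gamma)|\le1/\eta$.

\emph{Step 2: passing to a tree.} By telescoping, it suffices to approximate $M(\Gamma'-v)/M(\Gamma')$ for induced subgraphs $\Gamma'$. Consider Godsil's tree~\cite{Godsil}, whose nodes are the paths in $\Gamma'$ starting at $v$. A node $u$ inherits the weights $\xi_u,\omega_u$ of the last vertex and edge of its path. For $s\ge0$ define
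\[r_u(s)=\Big(\xi_u+s+\sum_{u'}\omega_{u'}r_{u'}(s)\Big)^{-1},\]
where $u'$ ranges over the children of $u$. Expanding $M$ at a vertex shows that the required ratio is $r_u(0)$ for $u$ the root. By induction from the leaves, $\Real r_u(s)>0$ and $\eta^{O(1)}\le|r_u(s)|\le1/\eta$ for $s=O(1/\eta)$. An additive error $\eta^{C}$, for a large constant $C$, is therefore enough.

Let $\eta_j=(4/3)^j\eta$ and $s_j=\eta_j-\eta$, and let $J=O(\log(1/\eta))$ be least with $\eta_J\ge10/\eta$. Call a family $(\hat r_u)$ of non-zero numbers \emph{$j$-good} if
\[\hat\xi_u:=1/\hat r_u-\sum_{u'}\omega_{u'}\hat r_{u'}\qquad\text{satisfies}\qquad|\hat\xi_u-\xi_u-s_j|\le\eta_j/10\quad\text{for all }u.\]
The family $\hat r_u=1/(\xi_u+s_J)$ is $J$-good. Any family within $\eta^C$ of $(r_u(s_j))$ is $j$-good. Given access to a $j$-good family, we now estimate $r_o(s_{j-1})$ within $\eta^C$ for an arbitrary node $o$.

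\emph{Step 3: a series for $r_o(s_{j-1})$.} Index matrices by the subtree rooted at $o$. Let $B$ be symmetric, with diagonal $(\hat\xi_u)$ and with entry $\im\sqrt{\omega_u}$ between $u$ and its parent. Let $U$ have unit diagonal and entry $\im\sqrt{\omega_u}\,\hat r_u$ in column $u$ and the row of its parent. All other entries are zero. Then $B=U\diag(1/\hat r_u)U^{\mathsf T}$, so $\Psi=B^{-1}$ has entries
\begin{equation}\label{eq:green}
\Psi(u,u')=\sum_a\hat r_a\,\tau(a,u)\,\tau(a,u'),\qquad\tau(a,u)=\prod_{a'\in(a,u]}\big(-\im\sqrt{\omega_{a'}}\,\hat r_{a'}\big).
\end{equation}
Here $a$ ranges over the common ancestors of $u$ and $u'$, a node counting as its own ancestor, and $(a,u]$ is the path from $a$ to $u$ without $a$.

The Hermitian part of $B$ is $\diag(\Real\hat\xi_u)$, so the operator norm of $\Psi$ is at most $1/(0.9\eta_j)$. The matrix $D=\diag(\xi_u+s_{j-1}-\hat\xi_u)$ has norm at most $0.35\eta_j$. Applying \eqref{eq:green} to the exact family $(r_u(s_{j-1}))$ gives
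\[r_o(s_{j-1})=(B+D)^{-1}(o,o)=\sum_{k\ge0}(-1)^k\sum_{u_1,\dots,u_k}\Psi(o,u_1)D_{u_1}\Psi(u_1,u_2)\cdots D_{u_k}\Psi(u_k,o).\]
The $k$th term is $O(2^{-k}/\eta)$, so we only need $k=O(\log(1/\eta))$.

\emph{Step 4: sampling.} As $\Real\hat\xi_u\ge0.9\eta$, induction from the leaves gives $\Real\hat r_u>0$ and $0.9\eta\le\Real(1/\hat r_u)\le\eta^{-O(1)}$. To the edge from $u$ to a child $u'$ assign
\[p=\frac{\omega_{u'}\Real\hat r_{u'}}{\Real(1/\hat r_u)}=\omega_{u'}|\hat r_{u'}|^2\,\frac{\Real(1/\hat r_{u'})}{\Real(1/\hat r_u)}.\]
These numbers are positive, and their sum over the children of $u$ is at most $1$. By telescoping, $|\tau(a,u)|^2$ is at most $\eta^{-O(1)}$ times the product of $p$ from $a$ to $u$. So by \eqref{eq:green}, $|\Psi(u,u')|$ is at most $\eta^{-O(1)}$ times the product of $\sqrt p$ along the path between $u$ and $u'$. The closed tour through $o,u_1,\dots,u_k$ crosses each edge of the subtree spanned by these nodes at least twice. Hence the summand for $(u_1,\dots,u_k)$ has modulus at most $\eta^{-O(k+1)}\Pi$, where $\Pi$ is the product of $p$ over that subtree.

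Generate $u_1,\dots,u_k$ in turn as follows. To get $u_i$, start at a uniformly random node of the subtree spanned by $o,u_1,\dots,u_{i-1}$. Choose a length uniformly from $\{0,\dots,|V(\Gamma)|-1\}$, and take that many downward steps with the probabilities $p$, aborting with the remaining probability. A given tuple is produced with probability at least $(\eta^2/k)^k\Pi$. Both this probability and the summand can be computed from the values $\hat r$ on the spanned subtree. Their quotient, taken as $0$ after an abort, is an unbiased estimator of the $k$th term and has modulus at most $\eta^{-O(k+1)}$. By Hoeffding's inequality, $2^{O(\log^2(1/\eta))}$ samples give $r_o(s_{j-1})$ within $\eta^C$ with failure probability at most $2^{-1/\eta^2}$, also after rounding to $O(\log(1/\eta))$ bits.

Imagine making these estimates at all nodes, of which there are at most $3^{1/\eta}$, for $j=J,\dots,1$. By a union bound, they are all accurate except with probability at most $\eta^2$. The algorithm computes only the estimates on which the root value at level $0$ depends, and stores them for reuse. Each needs $2^{O(\log^2(1/\eta))}$ estimates from the level above, so the total time is $2^{O(\log^3(1/\eta))}$.
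\end{proof}

\begin{remark}\label{rem:end}
Let $\theta_b>0$ and $\eta=n^{-2}$. By Lemma~\ref{lem:lip}, moving $\lambda$ from $e^{\im\theta_b}$ to $e^{\im(\theta_b-\eta)}$, and then by $O(\eta^2)$ off the circle, changes $\log|Z_G|$ by $O(n\eta)$. So Lemma~\ref{lem:near} gives a constant-factor approximation at the endpoints in randomised quasi-polynomial time. The argument there is $\pm n\theta_b/2$, since $\tZ(G)$ stays positive on $[-\theta_b,\theta_b]$. Under the assumption of Theorem~\ref{thm:barrier}, therefore, Theorem~\ref{thm:main}(b) does not extend to the endpoints.
\end{remark}

\subsection{Few zeros lie near a typical point}
The next lemma uses integrality to keep zeros apart, in the spirit of L\"uck's bound on small eigenvalues~\cite{Luck}.

\begin{lemma}\label{lem:sparse}
There is $C=C(\Delta,b)$ such that for almost every $\theta$ there is $\delta_0>0$ with the following property. For all $\delta<\delta_0$ and all $n$-vertex graphs $G$, at most $Cn/\sqrt{\log(1/\delta)}$ zeros of $Z_G(\cdot,b)$, counted with multiplicity, lie within $\delta$ of $e^{\im\theta}$.
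\end{lemma}
\begin{proof}
Consider irreducible integer polynomials $P$ of positive degree with all roots on the unit circle. If $P$ has degree $k$ and leading coefficient $a$, call $\ell=k+\lceil\log|a|\rceil$ its size. Its coefficients are at most $2^\ell$ in modulus, so the polynomials of size $\ell$ have at most $\ell\,2^{(\ell+1)(\ell+2)}$ roots in total. By the Borel--Cantelli lemma, for almost every $\theta$ the point $e^{\im\theta}$ is not such a root, and is further than $2^{-2\ell^2}$ from all roots of size $\ell$ once $\ell$ is large. Fix such a $\theta$ and put $\Lambda=\log(1/\delta)$. For small $\delta$, every $P$ with a root within $\delta$ of $e^{\im\theta}$ then has $\ell\ge\sqrt{\Lambda/2}$.

Suppose that $P$ has $j\ge1$ roots within $\delta$ of $e^{\im\theta}$. Its discriminant is a non-zero integer, so
\[1\le|a|^{2k}\,2^{k^2}\delta^{j(j-1)}\le2^{\ell^2-\Lambda j(j-1)}.\]
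Thus $j\le1+\ell/\sqrt\Lambda\le3\ell/\sqrt\Lambda$. If $q$ is the denominator of $b$, then $q^{|E|}Z_G(\cdot,b)$ is an integer polynomial with leading coefficient $q^{|E|}$. The sizes of its irreducible factors add up to at most $2n+|E|\log q=O(n)$. Summing over these factors proves the lemma.
\end{proof}

\subsection{Simulating the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Suppose that the conclusion fails. By countability, there is a set $\Theta$ of positive outer measure such that one machine $R$ reduces satisfiability to the norm problem at $e^{\im\theta}$ for every $\theta\in\Theta$. We may also assume that Lemma~\ref{lem:sparse} holds on $\Theta$ with a common $\delta_0$, and that on inputs of length $N$ the machine makes at most $T=N^{O(1)}$ queries, each with at most $T$ vertices. Choose an interval $I$ with rational endpoints in which $\Theta$ has outer measure at least $0.9|I|$.

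Fix any $\epsilon>0$, and let the input formula have large length $N$. Split $I$ into $2^{\lceil N^\epsilon\rceil}$ cells of equal length $\delta$, and pick a cell $I'$ uniformly at random. By subadditivity, with probability at least $0.8$ the set $\Theta\cap I'$ has outer measure at least $\delta/2$. Choose $z\in\mathbb{Q}(\im)$ with $O(\log(1/\delta))$ bits such that $|z|\ge1+\delta$ and $|z-e^{\im\theta}|\le3\delta$ for all $\theta\in I'$. Run $R$, answering each query $G$ with an estimate of $|Z_G(z,b)|$ from Lemma~\ref{lem:near}, and giving the same answer to repeated queries. This takes time $2^{O(N^{3\epsilon})}$. With probability at least $0.9$, all answers have relative error $O(\delta)$.

Suppose that both events occur. The queried polynomials have at most $T^2$ zeros in total. The $\theta\in I'$ for which $e^{\im\theta}$ is within $\delta/(10T^2)$ of one of them form a set of measure less than $\delta/2$. So we can take $\theta\in\Theta\cap I'$ outside this set. For each of these zeros $\zeta$, the distances $|z-\zeta|$ and $|e^{\im\theta}-\zeta|$ are at least $\delta/(10T^2)$ and differ by at most $3\delta$. Their logarithms therefore differ by $O(\log N)$, and by $O(\sqrt\delta)$ if $|e^{\im\theta}-\zeta|>\sqrt\delta$. By Lemma~\ref{lem:sparse} with radius $\sqrt\delta$, every queried graph $G$ with $n$ vertices satisfies
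\[\big|\log|Z_G(z,b)|-\log|Z_G(e^{\im\theta},b)|\big|=O\Big(\frac{n\log N}{\sqrt{\log(1/\delta)}}+n\sqrt\delta\Big)=O\big(nN^{-\epsilon/2}\log N\big).\]
Since $n\le T$, we have $s(n)\le N^{o(1)}$. So for large $N$ this error, together with the error $O(\delta)$ of the estimate, is less than $n/s(n)=\log K(n)$.

All our answers are thus valid for the norm problem at $e^{\im\theta}$. As $\theta\in\Theta$, the output of $R$ is correct. We have decided satisfiability with probability at least $0.7$ in time $2^{O(N^{3\epsilon})}$, for every $\epsilon>0$. This contradicts the assumption of the theorem.
\end{proof}

\end{document}
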